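\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Reeb components, detected meridians, and foliations of open $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari asked how many Reeb components a foliation of an open $3$-manifold must contain when both the manifold and the foliation have bounded geometry. We show that none are needed: every open, connected, orientable $3$-manifold of bounded geometry carries a smooth foliation of bounded geometry in which every leaf is dense. The proof combines an open book whose binding consists of lines with a foliation of the trefoil exterior which detects the meridian.
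\end{abstract}

\maketitle

\section{Introduction}

Question 5.1 of \cite{Ca} asks how many Reeb components a foliation of an open $3$-manifold must contain. As Calegari explains there, the problem of interest is geometric. The manifold and the foliation should both have uniformly bounded local geometry, and one should decide whether the answer is none, finitely many, or infinitely many. In the last case one wants the rate of growth. He also suggests counting generalized Reeb components. We answer both forms of the question for orientable manifolds.

A Riemannian manifold has {\it bounded geometry} if its injectivity radius is positive and its curvature tensor has bounded covariant derivatives of every order. A smooth co-oriented foliation of such a manifold has {\it bounded geometry} if its unit normal field has bounded covariant derivatives of every order.

\begin{theorem}\label{main}
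Every open, connected, orientable Riemannian $3$-manifold of bounded geometry admits a smooth, co-oriented, codimension $1$ foliation of bounded geometry all of whose leaves are dense.
\end{theorem}

Such a foliation has no non-empty, proper, closed, saturated subset. In particular it has no Reeb component and no non-compact analogue of one, and each leaf meets a closed transversal. There is no hypothesis on the topology or the growth of the manifold. The theorem applies, for instance, to $S^2\times\R$ and to every infinite cover of a closed orientable $3$-manifold, with the lifted metric.

On a closed $3$-manifold, Reeb components are often forced by Novikov's theorem \cite{No}. On an open manifold they can be avoided by Phillips' theorem on submersions \cite{Ph}, and Hector constructed a foliation of $\R^3$ with dense leaves \cite{He}. Neither result controls the geometry at infinity. Meigniez proved that a closed connected manifold of dimension at least four with zero Euler characteristic has a smooth codimension $1$ foliation with dense leaves \cite{Me}. Theorem \ref{main} is a uniform $3$-dimensional counterpart of his result.

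Our construction modifies the classical passage from an open book to a foliation, which places a Reeb component along each component of the binding \cite{La}. The first step is to find a uniform open book with no closed binding component. (See \S\ref{sec:books} for the definitions.)

\begin{theorem}\label{book}
Every manifold as in Theorem \ref{main} has an open book of bounded geometry whose binding is a union of lines and whose pages are connected and of infinite genus.
\end{theorem}

Filling a neighbourhood of each line with the universal cover of a Reeb component would remove all compact leaves, but would leave closed tubes which trap transversals. The second step opens these tubes. We use coordinates $(r,\theta,s)$ on $D^2\times\R$.

\begin{theorem}\label{tube}
There is a smooth foliation $\mathcal V$ of $D^2\times\R$ such that

$(1)$ near the boundary, $\mathcal V$ is given by $d\theta=0$;

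$(2)$ on each of the sets $\{s\geq1\}$ and $\{s\leq-1\}$, $\mathcal V$ is independent of $s$;

$(3)$ every leaf of $\mathcal V$ meets the boundary.
\end{theorem}

The proof rests on the fact that the meridian of the trefoil is foliation detected, in the sense of Boyer and Clay \cite{BC1}. They glue Seifert pieces using boundary foliations which contain whole intervals of closed leaves \cite{BC1,BC2}. Here one such interval allows us to perform part of the meridional Dehn filling, and so to foliate a ball. Raymond's exceptional minimal set in $S^3$ \cite{Ra} is an earlier construction in a similar spirit.

The closed transversals in Theorem \ref{main} cannot in general be taken to have bounded length, because Novikov's argument then applies.

\begin{theorem}\label{short}
Let $M$ be as in Theorem \ref{main} and let $\F$ be a smooth, co-oriented foliation of $M$ of bounded geometry with no spherical leaf. Suppose that for some $\ell$, each point lies on a closed transversal of length at most $\ell$. Then the leaves of $\F$ are $\pi_1$-injective, no closed transversal is null-homotopic, and $M$ is covered by $\R^3$.
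\end{theorem}

This bears on \cite[Question 5.2]{Ca}, which asks for the right notion of tautness on an open manifold. We have not treated the non-orientable case.

\begin{question}
Does Theorem \ref{main} hold for non-orientable $3$-manifolds?
\end{question}

In \S\ref{sec:bg} we set up the tools used to control geometry. Theorem \ref{book} is proved in \S\ref{sec:books}, Theorem \ref{tube} in \S\ref{sec:tube}, and Theorem \ref{short} in \S\ref{sec:short}. We assemble the foliations of Theorem \ref{main} in \S\ref{sec:main}.

\section{Bounded geometry and structures of finite type}\label{sec:bg}

Throughout, $M$ is an open, connected, oriented Riemannian $3$-manifold of bounded geometry, and smooth means $C^\infty$. A tensor is {\it bounded} if it and each of its covariant derivatives are bounded. An embedding of one Riemannian $3$-manifold in another is {\it bounded} if its differential and that of its inverse are bounded in this sense.

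\subsection{Structures of finite type}\label{finite type}

The manifold $M$ is bi-Lipschitz homeomorphic to a simplicial complex of bounded valence with its standard piecewise Euclidean metric \cite{At}. We fix such a triangulation and pass to its barycentric subdivision.

A {\it labelling} is a map from the vertex set to a finite set. A structure on $M$, such as a map to $S^3$, a smooth atlas or a tensor, has {\it finite type} if there are a labelling and a number $R$ for which the structure on the star of a vertex is determined by the isomorphism class of the labelled combinatorial $R$-ball about that vertex.

Since the valence is bounded, there are only finitely many labelled $R$-balls. For the same reason, any labelling can be refined so that the vertices in each $R$-ball have distinct labels, and then isomorphisms between labelled balls are unique. We will use two consequences. First, a construction of bounded range, carried out once for each isomorphism class, preserves finite type. Second, an arbitrary choice among boundedly many options at each vertex can be recorded in the labels.

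Let $N$ denote the topological manifold $M$ endowed with a smooth structure of finite type. A partition of unity of finite type gives $N$ a Riemannian metric of finite type. As there are only finitely many compact local models, $N$ has bounded geometry, its smooth tensors of finite type are bounded, and the identity maps $N\to M$ and $M\to N$ are uniformly continuous.

\subsection{Uniform smoothing}

The next lemma lets us return from $N$ to the given metric on $M$. Its proof uses two classical results.

\begin{itemize}
\item[(S)] Let $f$ be a topological embedding of an open subset of $\R^3$ in $\R^3$ which is a local diffeomorphism near a closed set $A$, and let $D$ be a compact subset of its domain. After an arbitrarily $C^0$-small change, supported near $D$ and fixed on $A$, $f$ is a local diffeomorphism near $A\cup D$. (See \cite{Mo,Mu} and \cite[Essay V]{KS}.)

\item[(EK)] An embedding of a neighbourhood of a compact set $D$ which is $C^0$-close to the inclusion can be changed, within a compact neighbourhood of $D$, so as to be the identity on $D$. The change depends continuously on the embedding and fixes the inclusion. If the embedding is the identity on a given neighbourhood of a given closed set, it remains the identity on that set \cite[Theorem 5.1]{EK}.
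\end{itemize}

\begin{lemma}\label{smoothing}
Let $h:N\to M$ be a homeomorphism between $3$-manifolds of bounded geometry such that $h$ and $h^{-1}$ are uniformly continuous. Then there is a bounded diffeomorphism $N\to M$.
\end{lemma}

\begin{proof}
Choose a maximal $r$-separated set $\{x_j\}$ in $N$. We take $r$ so small that each ball $B(x_j,5r)$, and the $r$-neighbourhood of its image, lies in a normal coordinate ball of small fixed radius. Divide the indices into finitely many classes so that the balls $B(x_j,5r)$ in each class are disjoint.

We alter $h$ on one class at a time, by a total amount less than $r$. Let $A$ be the union of the closed $r$-balls in the classes already treated. The inductive hypothesis is that $h^{\pm1}$ are uniformly continuous and that $h$ is a bounded embedding on some uniform neighbourhood of $A$.

Let $B_k\subset\R^3$ be the closed ball of radius $kr$, and write $X^\epsilon$ for the closed $\epsilon$-neighbourhood of a set $X$. In normal coordinates, each index $j$ of the next class gives an embedding $f_j:B_5\to\R^3$ and a compact set $A_j\subset B_5$ corresponding to $A$. By the Arzel\`a--Ascoli theorem there is a $\delta>0$ for which these pairs form a precompact family. Here convergence to $(f,A_\infty)$ means that $A_j\to A_\infty$ in the Hausdorff topology, and that $f_j\to f$ uniformly on $B_5$ and smoothly on $A_\infty^{5\delta}\cap B_{9/2}$.

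Fix a pair $(f,A_\infty)$ in the closure of the family. By (S) there is an embedding $g$, close to $f$, which equals $f$ on $A_\infty^{4\delta}$ and outside $B_3$, and is a local diffeomorphism near $B_2$. If $(f_j,A_j)$ is close to $(f,A_\infty)$, then $e_j=f^{-1}f_j$ is close to the identity, uniformly on $B_{9/2}$ and smoothly near $A_\infty$. Cutting off $e_j-\mathrm{id}$ gives a diffeomorphism $k_j$ of $\R^3$, smoothly close to the identity, which equals $e_j$ near $A_\infty^{4\delta}\cap B_4$. Thus $e_jk_j^{-1}$ is the identity on $A_\infty^{3\delta}\cap B_4$. Use (EK) to change it, within the interior of $B_4$, to an embedding $e_j'$ which is the identity on $B_3$ and on $A_\infty^{2\delta}\cap B_4$. On $B_4$, replace $f_j$ by
$$f_j'=g\,e_j'\,k_j.$$
This agrees with $f_j$ near $\partial B_4$ and on $A_\infty^{\delta}$, and it equals $gk_j$ on $B_2$.

The construction works on a closed neighbourhood of $(f,A_\infty)$ in the closure of our family. On that neighbourhood the maps $f_j'$ are precompact as embeddings, and their restrictions to $B_2$ are smoothly precompact. Finitely many such neighbourhoods cover the family, so the inductive hypothesis is preserved. After the last class we have $A=N$.
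\end{proof}

\section{Open books with non-compact binding}\label{sec:books}

\begin{definition}
An {\it open book} on a $3$-manifold $N$ consists of a properly embedded $1$-manifold $B$, the {\it binding}, a closed tubular neighbourhood $D^2\times B$ of it, and a fibration $\theta:N\setminus B\to S^1$ which is the angular coordinate on this neighbourhood. The closures of the fibres are the {\it pages}. The open book has {\it bounded geometry} if the embedding $D^2\times B\to N$ is bounded for some product metric and, outside the tubes of radius $\frac12$, the form $d\theta$ is bounded and its norm is bounded away from $0$.
\end{definition}

\subsection{A uniform branched covering}

Let $O\subset S^3$ be the binding of the open book whose pages are discs. Write $S^3\setminus O=\mathbb C\times S^1$, with coordinates $(\zeta,\theta)$.

\begin{lemma}\label{branched}
There are a finite directed graph $\Gamma\subset S^3\setminus O$, a properly embedded oriented $1$-manifold $K\subset M$, and a map $p:M\to S^3$ of finite type such that

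$(1)$ $p$ is a covering over $S^3\setminus\Gamma$, and the components of the preimage of a small closed ball are compact;

$(2)$ $p$ is a local homeomorphism off $K$, and is topologically equivalent to $(w,t)\mapsto(w^2,t)$ near each point of $K$;

$(3)$ $p$ carries the components of $K$ to directed paths in $\Gamma$, and each directed path in $\Gamma$ is locally a smooth graph $\zeta=a(\theta)$ along which $\theta$ increases.
\end{lemma}

\begin{proof}
We start with Alexander's map \cite{Al}. Colour each vertex of the barycentric subdivision by the dimension of the simplex of which it is the centre, and regard $S^3$ as the double of a tetrahedron $\Delta$. Map each tetrahedron of $M$ affinely, respecting colours and orientations, to one of the two copies of $\Delta$. The result is a covering away from the $1$-skeleton of $\Delta$. Divide a regular neighbourhood of this $1$-skeleton into four balls and six tubes. We call the components of their preimages {\it vertex blocks} and {\it edge blocks}.

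On an edge block the map has the form $(z,t)\mapsto(z^k,t)$, with $k$ bounded. Replace $z^k$ by a simple branched covering $D^2\to D^2$ of degree $k$ which agrees with it near $\partial D^2$. Give adjacent edges distinct labels, and use disjoint sets of branch values for distinct labels. The boundary of each vertex block is then mapped by a simple branched covering $S^2\to S^2$ of bounded degree $d$.

By the theorem of L\"uroth and Clebsch, any two such coverings of the same degree are topologically equivalent (see \cite{BE}). One of them is the boundary of a branched covering $B^3\to B^3$, namely the covering branched over $d-1$ trivial arcs with monodromies $(1\,2),(2\,3),\ldots,(d-1\ d)$. Hence each of them extends to a simple branched covering of balls. Use such extensions on the vertex blocks, working piecewise linearly and making one choice for each type of block. The new map has finite type and satisfies (2), where $K$ is its singular set.

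Orient $K$ arbitrarily, and include the orientations of its arcs in the type of each block. There are still finitely many types. For each type, compose the map on the block with a small isotopy of the target block which fixes its boundary. By general position we can arrange that the branch arcs of different types meet only at their endpoints. Their union is then a finite directed graph $\Gamma$, and (1) holds.

Finally, Alexander's braiding theorem holds for directed spatial graphs \cite{KT}: after an isotopy of $S^3$, the graph misses $O$ and $\theta$ increases along each edge. A further topological isotopy makes each edge a smooth graph over $\theta$, tangent to infinite order at its endpoints to the circles on which $\zeta$ is constant. Composing our map with these isotopies gives (3).
\end{proof}

\subsection{Pulling back the disc pages}

Pull back the smooth structure of $S^3$ to $M\setminus K$. Near a point of $K$ whose branch curve is $\zeta=a(\theta)$, use the coordinates $(w,\theta)$, where $w^2=\zeta-a(\theta)$. This defines a smooth structure of finite type, and as in \S\ref{finite type} we call the resulting Riemannian manifold $N$.

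Set $B=p^{-1}(O)$. A thin tubular neighbourhood of $O$ lifts to one of $B$, and $\theta$ lifts to a submersion $N\setminus B\to S^1$. There is a vector field of finite type on which $d\theta$ equals $1$ and which is the rotation field on the tubes. It is complete, so we have an open book of finite type.

Its pages are connected. Indeed, the monodromy permutes the components of a page transitively because $N\setminus B$ is connected. On the other hand, each component has non-empty boundary, and the monodromy is the identity there.

Choose a disc page $D\subset S^3$ which contains no vertex of $\Gamma$, and set $P=p^{-1}(D)$. Let $\gamma_1,\ldots,\gamma_k$ be disjoint, properly embedded arcs in $D\setminus\Gamma$ which cut $D$ into discs containing at most one point of $\Gamma$ each. Define a graph $\mathcal G$ whose vertices are the components of $B$ and whose edges are the lifts of the $\gamma_i$. These lifts cut the connected surface $P$ into compact discs, each of which has connected boundary. Therefore $\mathcal G$ is connected.

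\begin{lemma}\label{forest}
We can assign to each closed component $C$ of $B$ an edge $e(C)$ of $\mathcal G$ directed away from $C$, in such a way that the chosen edges contain no directed cycle.
\end{lemma}

\begin{proof}
If $B$ has a non-compact component, let $e(C)$ be the first edge of a shortest path from $C$ to the set of non-compact components. Otherwise $\mathcal G$ is locally finite. It is infinite since $N$ is not compact, so it contains an embedded ray. Direct this ray towards infinity, and at each remaining vertex choose the first edge of a shortest path to the ray.
\end{proof}

\subsection{Removing the closed binding components}

Recall that plumbing a Hopf band along a properly embedded arc $\gamma$ in a page changes an open book only inside an arbitrarily thin ball neighbourhood of $\gamma$. The new page is obtained from the old one by attaching a band at the endpoints of $\gamma$. (See \cite{Ga1}.)

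\begin{proof}[Proof of Theorem \ref{book}]
Choose disjoint ball neighbourhoods $U_i$ of the arcs $\gamma_i$ in $S^3\setminus\Gamma$, and fix a Hopf plumbing in each. The map $p$ is a trivial covering over $U_i$. Copy the plumbing into those lifts of $U_i$ which contain one of the arcs $e(C)$ of Lemma \ref{forest}.

We claim that the new binding has no closed component. Suppose that $C'$ is one, and let $F$ be the finite set of new bands along which it runs. Then $C'$ is also a component of the $1$-manifold obtained from $B$ by surgery along the bands in $F$ alone, and it misses the feet of all the other new bands. The edges in $F$ form a forest in $\mathcal G$. Each tree of this forest, including each isolated vertex, has a unique root with no outgoing edge in $F$, and its other vertices are circles. Surgery along the tree therefore band-sums these circles onto the root and yields a single component. If the root is a line, so is this component. If the root is a circle $C$, the component contains a foot of the band $e(C)\notin F$. In neither case can it be $C'$, which proves the claim.

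Next choose a small ball about a point of $O$, disjoint from $\Gamma$ and the $U_i$. In every lift of this ball, take the connected sum with a fixed genus one open book of $S^3$ with connected binding. The binding remains a union of lines, and the pages are now connected surfaces of infinite genus.

Only finitely many models have been used. In each of them choose a thin tubular neighbourhood of the new binding and a length element along it, agreeing with the old ones near the boundary of the ball. The resulting open book on $N$ has finite type, and so it has bounded geometry. Transport it to $M$ by the diffeomorphism of Lemma \ref{smoothing}.
\end{proof}

\section{The meridian of the trefoil and foliated tubes}\label{sec:tube}

\subsection{An action on the line}

Choose a smooth function $\lambda:\R\to[\frac13,\frac23]$ such that
$$\lambda(u+\tfrac12)=1-\lambda(u),\qquad |\lambda'|<2,\qquad \lambda^{-1}(\tfrac13)=[0,\tfrac1{10}]+\Z.$$
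Define diffeomorphisms $a$ and $b$ of $\R$ by
$$a\big(u-\tfrac12\lambda(u)\big)=u+\tfrac12\lambda(u),\qquad b(t)=t+\tfrac13.$$
If $t=u-\frac12\lambda(u)$, then $a(t)=(u+\frac12)-\frac12\lambda(u+\frac12)$, so $a^2(t)=t+1$. Thus $a^2=b^3$ is the unit translation, and $a$ and $b$ act on $S^1=\R/\Z$.

Set $m=b^{-1}a$. Then $m(t)\geq t$ for all $t$, with equality exactly on $G+\Z$, where $G$ is a closed interval of length $\frac1{10}$. We regard $G$ as an arc of $S^1$. It is the fixed point set of $m$ on $S^1$, since $m(t)-t\leq\frac13$. Since $a(G)=G+\frac13$,
\begin{equation}\label{escape}
G\cap a(G)=\emptyset\quad\hbox{in } S^1.
\end{equation}

\subsection{A foliated ball}

Let $E$ be the trefoil exterior. It is Seifert fibred over $D^2(2,3)$, and
$$\pi_1(E)=\langle x,y\mid x^2=y^3\rangle.$$
The peripheral subgroup is generated by the fibre $x^2$ and the meridian $y^{-1}x$.

The homomorphism $x\mapsto a$, $y\mapsto b$ sends the fibre to the unit translation. It therefore determines a smooth horizontal foliation $\mathcal H$ of $E$ \cite{EHN}, obtained by suspending the action on $\R$ over the universal cover of the base orbifold. Each leaf meets a fibre in $\partial E$ in an orbit of $\langle a,b\rangle$, and $\mathcal H|\partial E$ is the suspension of $m$. So $\partial E$ is the union of a closed annulus of meridians, indexed by $G$, and an open annulus $Z$ of lines. By (\ref{escape}),
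\begin{equation}\label{meets}
\hbox{every leaf of $\mathcal H$ contains a line of $Z$.}
\end{equation}

Write $S^3=E\cup(D^2\times S^1)$ in such a way that the closed leaves in $\partial E$ are the circles $\partial D^2\times\{t\}$, $t\in G$. Extend $\mathcal H$ by the discs $D^2\times\{t\}$, $t\in G$. Let $H$ be a smooth ball obtained from $D^2\times\overline{S^1\setminus G}$ by adding a rotationally symmetric cap inside $D^2\times G$ at each end. We choose the two caps to be disjoint and such that $t$ has a single, non-degenerate, critical point on the boundary of each. Call these two points the {\it poles}.

The closure $Q$ of $S^3\setminus H$ is a ball, and $\mathcal H$ extends to a foliation of a neighbourhood of $Q$. This foliation is transverse to $\Sigma=\partial Q$ except at the poles. On $\Sigma$ it induces two discs of concentric circles separated by the annulus $Z$. Each leaf in $D^2\times G$ which meets $Q$ runs out to $\partial E$ within $Q$. Hence (\ref{meets}) holds for the leaves of $\mathcal H|Q$ as well.

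Since $m$ has no fixed point on $S^1\setminus G$, the lines of $Z$ are the fibres of a fibration $Z\to S^1$. Choose a section $C$ and a neighbourhood $C\times[-1,1]\subset Z$ in which the lines are the arcs $\{\theta\}\times[-1,1]$. The circle $C$ separates the poles.

\subsection{Extending to infinity}

\begin{proof}[Proof of Theorem \ref{tube}]
Choose a bicollar of $\Sigma$ whose coordinate $\sigma$ vanishes on $\Sigma$ and increases into $H$. We take $\partial_\sigma$ to be tangent to the leaves outside two small discs about the poles. Over these discs we take it to be a rotationally symmetric convex combination of a field tangent to the leaves and the field $\pm\partial_t$ which points into $H$.

Away from the polar discs the foliation is then the product of $\mathcal H|\Sigma$ with the $\sigma$-direction. Over a polar disc, with radial coordinate $\rho$, it is defined by a form
$$\rho\,d\rho+c(\rho,\sigma)\,d\sigma,$$
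where $c\geq0$, $c(0,\sigma)>0$, and $c=0$ near the boundary of the disc. Any form of this kind is non-singular and integrable. Extend $c$ over $\sigma\geq0$, retaining these properties, so that it is independent of $\sigma$ for $\sigma\geq1$. Together with the product foliation elsewhere, this gives a smooth foliation of
$$Q\cup\big(\Sigma\times[0,\infty)\big).$$

Every leaf can be followed in the direction of decreasing $\sigma$ until it reaches $\Sigma\times\{0\}$. This is clear in the product region. Over a polar disc, a leaf through a point of the axis is a paraboloid which opens towards smaller $\sigma$. Off the axis we have $d\rho/d\sigma=-c/\rho\leq0$ along the leaves. So as $\sigma$ decreases, a leaf stays away from the axis and remains over the disc.

Let $\Omega\subset(-1,1)\times(1,\infty)$ be the union of the half-strip $(-\frac12,\frac12)\times[2,\infty)$ and a rounded convex end. Let $V$ be the result of removing $C\times\Omega$ from $Q\cup(\Sigma\times[0,\infty))$. Its boundary is $C\times\partial\Omega\cong S^1\times\R$, and near the boundary the foliation is given by $d\theta=0$.

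The part of $V$ where $\sigma\geq2$ consists of two half-infinite solid cylinders, on each of which the foliation is independent of $\sigma$. The rest of $V$ is a ball. Identify the two cylinders with $D^2\times[1,\infty)$ and $D^2\times(-\infty,-1]$ by product maps which respect $\theta$ near the boundary. Extend this identification over a collar of $\partial V$, again respecting $\theta$. Since diffeomorphisms of $S^2$ extend over the ball \cite{Sm}, we obtain a diffeomorphism $V\to D^2\times\R$. The image foliation $\mathcal V$ satisfies (1) and (2).

For (3), start at any point of $V$ and decrease $\sigma$ along its leaf until $Q$ is reached. Such a path does not enter $C\times\Omega$. By (\ref{meets}) the leaf contains a line of $Z$, and hence a point of $C\times\{0\}$. Increasing $\sigma$ from that point leads within the leaf to $\partial V$.
\end{proof}

\section{Closed transversals of bounded length}\label{sec:short}

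In this section we adapt the usual area argument for taut foliations (cf.\ \cite{Su}). It is not needed for Theorem \ref{main}.

We recall the part of Novikov's theory which does not require the ambient manifold to be compact (\cite{No}, \cite[Chapter VII]{CLN}). Suppose that $\F$ has no spherical leaf, and that it has either a leaf which is not $\pi_1$-injective or a null-homotopic closed transversal. Then it has a {\it simple vanishing cycle}. This is a smooth family of loops $f_t$, $0\leq t\leq1$, moving along the normal trajectories, with the following properties. Each $f_t$ lies in a leaf, and $f_0$ is essential in its leaf. For $t>0$, the loop $f_t$ lifts to the boundary of an embedded disc $D_t$ in the universal cover of its leaf, and these discs vary smoothly with $t$.

\begin{proof}[Proof of Theorem \ref{short}]
After a small perturbation, a closed transversal has a neighbourhood $D^2\times S^1$ whose discs lie in leaves. Pulling back a bump form from $D^2$ gives a closed $2$-form which is non-negative on the leaves and positive on them along the transversal.

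Take a locally finite cover of $M$ by compact sets of diameter at most $1$. For each of these sets, a finite sum of large multiples of such forms dominates the leafwise area form on it. The bound on lengths allows us to choose these sums with locally finite supports. Adding them gives a closed $2$-form $\omega$ on $M$ which dominates the area form on every leaf.

Suppose that there is a simple vanishing cycle. By Stokes' theorem, $\int_{D_t}\omega$ and $\int_{D_1}\omega$ differ by the integral of $\omega$ over part of the compact annulus swept out by the loops. Hence the areas of the $D_t$ are bounded. The leaves have uniformly bounded geometry, so unit balls in their universal covers have area bounded below. It follows that every point of $D_t$ lies within a distance $R$ of $\partial D_t$, where $R$ is independent of $t$.

Along a leafwise path of length at most $R$, the normal distance to a sufficiently close leaf changes by a bounded factor, since $\F$ has bounded geometry. As $t\to0$, the normal distance from $f_t$ to $f_0$ tends to $0$. So for small $t$ the whole disc $D_t$ can be slid along the normal trajectories to a leafwise disc bounded by $f_0$. This is a contradiction.

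Thus the leaves are $\pi_1$-injective and no closed transversal is null-homotopic. The universal cover of $M$ is therefore foliated by properly embedded planes, and so it is $\R^3$ by Palmeira's theorem \cite{Pa}.
\end{proof}

\section{Open $3$-manifolds of bounded geometry have foliations with dense leaves}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Take the open book provided by Theorem \ref{book}. Let $M_0$ be the complement of the interiors of its tubes, and foliate $M_0$ by the fibres of $\theta$. Each tube is a copy of $D^2\times\R$, on which we place the foliation $\mathcal V$ of Theorem \ref{tube}. By Theorem \ref{tube}(1) these foliations fit together to give a smooth foliation $\F_0$ of $M$. It is co-orientable, because $d\theta$ co-orients it on $M_0$ and the tubes are simply connected with connected boundary.

By Theorem \ref{tube}(2), $\mathcal V$ has bounded geometry in the product metric. Since the open book has bounded geometry, so does $\F_0$. By Theorem \ref{tube}(3), every leaf of $\F_0$ meets $M_0$.

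It remains to make the leaves dense, which we do by adding holonomy in a compact set (cf.\ \cite{Ga2}). Let $I_1,I_2$ be open arcs which cover $S^1$, and let $J_i$ be a closed arc whose interior contains the closure of $I_i$. The fibres of $\theta|M_0$ are connected and have infinite genus. Choose a once-holed torus $T_1$ in the interior of a fibre and flow it across the fibres, obtaining an embedded product $T_1\times J_1\subset\operatorname{int}(M_0)$ on which $\theta$ is the projection. This product is compact. A second once-holed torus $T_2$, chosen far enough away, therefore gives a product $T_2\times J_2$ disjoint from the first.

Let $Y_i$ be a smooth vector field on $S^1$ which is non-zero exactly on $I_i$, and let $f_i$ and $g_i$ be the time $1$ and time $\sqrt2$ maps of its flow. They commute, and every orbit of $\langle f_i,g_i\rangle$ in $I_i$ is dense in $I_i$. Send a standard pair of generators of $\pi_1(T_i)$ to $f_i$ and $g_i$. The suspension of this homomorphism has trivial holonomy along $\partial T_i$ and near $\partial J_i$. It can thus be realised as a foliation of $T_i\times J_i$, transverse to the second factor, which is the product foliation near the boundary.

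Let $\F$ be the result of inserting these two foliations into $\F_0$. It is smooth and co-oriented, and it has bounded geometry because it differs from $\F_0$ only on a compact set.

For $\theta\in S^1$, let $P_\theta$ be the fibre of $M_0$ over $\theta$ with the interiors of the inserted tori removed. It is connected, since each torus has a single boundary component. Every leaf of $\F$ contains some $P_\theta$: the leaves in the tubes meet $\partial M_0$, and those in $T_i\times J_i$ meet $\partial T_i\times J_i$.

Let $L$ be a leaf. The set of $\theta$ for which $P_\theta\subset L$ is non-empty and invariant under $f_1,g_1,f_2,g_2$. The arcs $I_1$ and $I_2$ overlap and cover the circle, so this set is dense in $S^1$. Hence $\overline L$ contains every $P_\theta$. As $\overline L$ is a union of leaves and every leaf contains some $P_\theta$, we conclude that $\overline L=M$.
\end{proof}

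\end{document}
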